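\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\mathbf{u}}
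\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\rhoe}{\varrho_\eps}
\newcommand{\hre}{\hat\varrho_\eps}
\newcommand{\ovr}{{\overline{\varrho}}}
\allowdisplaybreaks

\title[Hard-sphere homogenization via scalar cut-offs]{Homogenization of compressible fluids with hard-sphere pressure via scalar cut-off functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study unsteady compressible viscous flow with a hard-sphere pressure law in a two- or three-dimensional domain with many tiny holes. By a theorem of Chaudhuri and Oschmann, such holes leave no trace in the limit equations. We give a short proof of this theorem for the full range of hole sizes and pressure laws. The new ingredient is an $L^1$ estimate of the pressure next to the holes, obtained from its sign and one explicit radial test function. With it, a scalar cut-off function suffices. No inverse of the divergence on the perforated domain is needed, and neither are Orlicz spaces, BMO, or maximal functions.
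\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The macroscopic behaviour of a viscous fluid flowing past many small obstacles depends on their size. For incompressible fluids, Allaire \cite{All90a,All90b} showed that one obtains Darcy's law, Brinkman's law or, below a critical size, the original equations. For compressible fluids with pressure $\rho^\gamma$, the last regime was studied in \cite{FL15,DFL17,NP22} for steady flows and in \cite{LS18,NO23,OP23} for unsteady ones.

A \emph{hard-sphere pressure} instead blows up like $(\ovr-\rho)^{-\beta}$ at a maximal density $\ovr$. Weak solutions for such laws were constructed by Feireisl and Zhang \cite{FZ10} and by Feireisl, Lu, and M\'alek \cite{FLM16}. The homogenization theorem, for subcritical holes and $\beta>1+\frac d2$, is due to Chaudhuri and Oschmann \cite{CO26}, and we know of no proof other than theirs. The purpose of this paper is to give a simpler one.

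\medskip
\noindent\textbf{The pressure near the holes.}
Test functions must be cut off at the holes. A scalar cut-off $g_\eps$ creates the error $p(\rhoe)\nabla g_\eps$. This looks uncontrollable, since $\nabla g_\eps$ is pointwise very large and the pressure is barely better than integrable. In \cite{CO26} this term is avoided by means of the solenoidal matrix-valued cut-offs $\Phi_\eps$ of \cite{Bra24,NO23,OP23}. They create another error, $p(\rhoe)(\Phi_\eps-\mathbb I):\nabla^2\Delta^{-1}\rhoe$, which is treated with BMO and maximal function estimates and an $L(\log L)^{1+\kappa}$ bound for the pressure. That bound is the last of three successive pressure estimates, all based on a uniformly bounded Bogovski\u{\i} operator on the perforated domain.

We keep the scalar cut-off and show that $p(\rhoe)\nabla g_\eps\to0$ in $L^1$. Since $p\ge0$, the $L^1$ norm in question is the integral of the pressure against the \emph{time-independent} function $|\nabla g_\eps|$. Up to a small constant, this function is the divergence of an explicit radial field which is small in $W^{1,2}$. Testing with this field gives the estimate (Lemma~\ref{lem:holes}). The rest of the proof takes place on the domain without holes and needs only one further pressure estimate.

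The closest precursor of Lemma~\ref{lem:holes} known to us is the pressure decomposition of Oschmann and Pokorn\'y \cite[Section~3.3]{OP23}. It also exploits that the pressure is more integrable in space after integration in time, but it is obtained from a restriction operator. Our other steps adapt known ideas. Scalar cut-offs were used in \cite{FL15,DFL17,LS18,NP22}. The logarithmic test function and the exponents in Lemma~\ref{lem:press} come from \cite{FZ10,FLM16} and appear also in \cite{CO26}. Compactness of the density follows the effective viscous flux method of Lions \cite{Lio98}, and we handle the commutator arising there by the classical device of smoothing its coefficient (cf.~\cite{Uch78}).

\medskip
\noindent\textbf{Notation.}
We put $D_T=(0,T)\times D$ and write $\iint$ for the integral over $D_T$. Mixed spaces are abbreviated as $L^rL^q=L^r(0,T;L^q(D))$, and similarly for Sobolev spaces. The mean of $F$ over $D$ is $\langle F\rangle$. Constants hidden in $\lesssim$ never depend on $\eps$. Balls are open, and $\curl$ is scalar if $d=2$. Densities, velocities, and initial data are extended by zero to $\R^d$ without change of notation.

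\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:model} contains the setting and the theorem. The pressure estimates are proved in Section~\ref{sec:bounds}. We take weak limits in Section~\ref{sec:conv} and identify the limit pressure in Section~\ref{sec:strong}. Appendix~\ref{sec:app} states the three textbook results we rely on, none of which involves a perforated domain.

\section{The model, weak solutions, and the main result}\label{sec:model}

\subsection{The perforated domain and the equations}
Let $d\in\{2,3\}$, $\alpha>d$, and let $D\subset\R^d$ be a bounded Lipschitz domain. Put $a_\eps=\exp(-\eps^{-\alpha})$ for $d=2$ and $a_\eps=\eps^\alpha$ for $d=3$. The fluid occupies $D_\eps=D\setminus K_\eps$, where $K_\eps\subset D$ is compact and, for some points $x_i=x_i(\eps)$,
\begin{equation}\label{holes}
K_\eps\subset\bigcup_{i=1}^{N(\eps)}B_{a_\eps}(x_i),\qquad \dist(x_i,\del D)>\eps,\qquad |x_i-x_j|>2\eps\quad(i\ne j).
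\end{equation}
In particular, $N(\eps)\lesssim\eps^{-d}$. For $Q=D_\eps$ or $Q=D$ and $T>0$, the equations are
\begin{equation}\label{NSE}
\begin{cases}
\del_t\rho+\div(\rho\vu)=0&\text{in }(0,T)\times Q,\\
\del_t(\rho\vu)+\div(\rho\vu\otimes\vu)+\nabla p(\rho)=\div\ms(\nabla\vu)+\rho\vc f&\text{in }(0,T)\times Q,\\
\vu=0&\text{on }(0,T)\times\del Q,
\end{cases}
\end{equation}
with $\ms(\nabla\vu)=\mu(\nabla\vu+\nabla^T\vu-\frac2d\div\vu\,\mathbb I)+\mu_1\div\vu\,\mathbb I$, $\mu>0$, $\mu_1\ge0$. Let $\nu=\frac{2(d-1)}d\mu+\mu_1\ge\mu$. For $\vv,\phi\in W_0^{1,2}(D)$, integration by parts gives
\begin{equation}\label{visc}
\begin{gathered}
\int_D\ms(\nabla\vv):\nabla\phi\dd x=\int_D\big(\mu\curl\vv\cdot\curl\phi+\nu\div\vv\div\phi\big)\dd x,\\
\|\nabla\vv\|_{L^2}^2=\|\curl\vv\|_{L^2}^2+\|\div\vv\|_{L^2}^2.
\end{gathered}
\end{equation}
The pressure satisfies, for some $\ovr>0$ and $\beta>1+\frac d2$,
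\begin{equation}\label{press}
p\in C^1([0,\ovr)),\quad p(0)=0,\quad p'>0\text{ on }(0,\ovr),\quad\lim_{s\to\ovr}p(s)(\ovr-s)^\beta\in(0,\infty).
\end{equation}
Its potential $P(s)=s\int_{\ovr/2}^sp(z)z^{-2}\dd z$ is continuous on $[0,\ovr)$, with $P(0)=0$. We set $p(\ovr)=P(\ovr)=\infty$. By \eqref{press}, there is $C>0$ such that on $[0,\ovr)$
\begin{equation}\label{compare}
C^{-1}(\ovr-s)^{-\beta}\le1+p(s)\le C(\ovr-s)^{-\beta},\qquad P(s)\ge C^{-1}(\ovr-s)^{1-\beta}-C.
\end{equation}

\subsection{Weak solutions and main result}
We use the solution concept of \cite{CO26}. Initial data on $Q$ are always assumed to satisfy $0\le\rho_0\le\ovr$, $\vc m_0\in L^2(Q)$, $\vc m_0=0$ on $\{\rho_0=0\}$, and $|\vc m_0|^2/\rho_0,\,P(\rho_0)\in L^1(Q)$.

\begin{defin}\label{def}
A pair $(\rho,\vu)$ is a \emph{(renormalized finite energy) weak solution} of \eqref{NSE} in $Q$ with data $(\rho_0,\vc m_0)$ if the following holds.
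\begin{itemize}[leftmargin=*]
\item $0\le\rho\le\ovr$, $p(\rho)\in L^1((0,T)\times Q)$, $\vu\in L^2(0,T;W_0^{1,2}(Q))$, and $\rho|\vu|^2\in L^\infty(0,T;L^1(Q))$.
\item $\rho\in C_w([0,T];L^q(Q))$ for all $1\le q<\infty$ and $\rho\vu\in C_w([0,T];L^2(Q))$, with values $\rho_0$ and $\vc m_0$ at $t=0$.
\item In $\mathcal D'((0,T)\times\R^d)$,
\begin{equation}\label{ren}
\del_tb(\rho)+\div(b(\rho)\vu)+(\rho b'(\rho)-b(\rho))\div\vu=0
\end{equation}
whenever $b\in C^1([0,\ovr))$ and $|b|^2+|b'|^2\le C(1+p)$ for some $C$. The case $b(s)=s$ is the continuity equation.
\item For all $\phi\in C_c^\infty([0,T)\times Q;\R^d)$, with $\mt=\rho\vu\otimes\vu-\ms(\nabla\vu)$,
\begin{equation}\label{mom}
\int_0^T\!\!\int_Q\big[\rho\vu\cdot\del_t\phi+\mt:\nabla\phi+p(\rho)\div\phi+\rho\vc f\cdot\phi\big]\dd x\dd t=-\int_Q\vc m_0\cdot\phi(0)\dd x.
\end{equation}
\item For a.e.\ $\tau\in(0,T)$,
\begin{multline}\label{EI}
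\int_Q\Big[\frac12\rho|\vu|^2+P(\rho)\Big](\tau)\dd x+\int_0^\tau\!\!\int_Q\ms(\nabla\vu):\nabla\vu\dd x\dd t\\
\le\int_Q\Big[\frac{|\vc m_0|^2}{2\rho_0}+P(\rho_0)\Big]\dd x+\int_0^\tau\!\!\int_Q\rho\vc f\cdot\vu\dd x\dd t.
\end{multline}
\end{itemize}
\end{defin}

The result to be proved is \cite[Theorem~2.3]{CO26}.

\begin{theorem}\label{thm}
Let $d\in\{2,3\}$, $\alpha>d$, $\beta>1+\frac d2$, $\vc f\in L^2(D_T)$, and assume \eqref{holes} and \eqref{press}. Let $(\rhoe,\vu_\eps)$ be weak solutions in $D_\eps$ whose data $(\rho_{\eps,0},\vc m_{\eps,0})$ converge to $(\rho_0,\vc m_0)$ as $\eps\to0$, in the sense that
\begin{gather}
\rho_{\eps,0}\to\rho_0\quad\text{and}\quad\frac{|\vc m_{\eps,0}|^2}{\rho_{\eps,0}}\to\frac{|\vc m_0|^2}{\rho_0}\quad\text{in }L^1(D),\label{data1}\\
\vc m_{\eps,0}\weak\vc m_0\quad\text{in }L^2(D),\qquad\int_DP(\rho_{\eps,0})\dd x\to\int_DP(\rho_0)\dd x.\label{data2}
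\end{gather}
Then, along a subsequence,
\[
\rhoe\weak^*\rho\ \text{ in }L^\infty(D_T),\qquad\rhoe\to\rho\ \text{ a.e.\ in }D_T,\qquad\vu_\eps\weak\vu\ \text{ in }L^2(0,T;W_0^{1,2}(D)),
\]
and $(\rho,\vu)$ is a weak solution in $D$ with data $(\rho_0,\vc m_0)$.

If the integrals $\int_DP(\rho_{\eps,0})\dd x$ are only assumed to be bounded, the same is true with their upper limit in place of $\int_DP(\rho_0)\dd x$ in \eqref{EI}.
\end{theorem}

\begin{rem}
The statement in \cite{CO26} displays only \eqref{data1}; line \eqref{data2} spells out what is tacit there. The proof in \cite{CO26} uses the convergence of $\vc m_{\eps,0}$ in the limit of the momentum equation, and a uniform bound for $\int_DP(\rho_{\eps,0})\dd x$ in the energy estimate. Conditions of this kind cannot be omitted. Indeed, \eqref{data1} does not distinguish $\vc m_0$ from $-\vc m_0$, and for $\vc f=0$ it holds for the rest states $\rhoe=(1-\eps)\ovr$, whose limit has infinite pressure. Convergence, as opposed to boundedness, of the potential energies serves only to identify the right-hand side of the limiting energy inequality, a step not written out in \cite{CO26}.
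\end{rem}

From now on, $\eps$ runs through a sequence tending to zero and is sufficiently small.

\section{Uniform bounds}\label{sec:bounds}

\subsection{Bounds from the energy inequality}
Let $\mt_\eps=\rhoe\vu_\eps\otimes\vu_\eps-\ms(\nabla\vu_\eps)$.

\begin{lemma}\label{lem:energy}
We have
\begin{gather*}
\|\sqrt{\rhoe}\vu_\eps\|_{L^\infty L^2}+\|\vu_\eps\|_{L^2W^{1,2}}+\|(\ovr-\rhoe)^{1-\beta}\|_{L^\infty L^1}\lesssim1,\\
\|\rhoe\vu_\eps\|_{L^\infty L^2}+\|\vu_\eps\|_{L^2L^6}+\|\mt_\eps\|_{L^1L^2}+\|\mt_\eps\|_{L^2L^1}\lesssim1.
\end{gather*}
\end{lemma}

\begin{proof}
The initial energies are bounded. By \eqref{visc}, the dissipation rate in \eqref{EI} is at least $\mu\|\nabla\vu_\eps\|_{L^2}^2$. By $\rhoe\le\ovr$ and Poincar\'e's inequality, $\int_D\rhoe\vc f\cdot\vu_\eps\dd x\le\frac\mu2\|\nabla\vu_\eps\|_{L^2}^2+C\|\vc f\|_{L^2}^2$. With \eqref{compare} this gives the first line. The second follows from the first, $\rhoe\le\ovr$, and $W^{1,2}(D)\subset L^6(D)$.
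\end{proof}

Call a vector field $\vv$ \emph{admissible} if
\begin{equation}\label{adm}
\vv\in L^\infty(0,T;W_0^{1,6}(D)),\qquad\div\vv\in L^\infty(D_T),\qquad\del_t\vv\in L^2(D_T).
\end{equation}
Admissible fields are bounded, so they stay admissible when multiplied by a Lipschitz function.

\begin{lemma}\label{lem:test}
Let $\vv$ be admissible and vanish on all the balls $B_{a_\eps}(x_i)$. Then $(\rhoe,\vu_\eps)$ satisfies \eqref{mom} with $\phi=\psi\vv$ for every $\psi\in C_c^\infty(0,T)$, and
\begin{equation}\label{basic}
\Big|\iint p(\rhoe)\div\vv\Big|\lesssim\|\vv\|_{L^\infty W^{1,2}}+\iint|\rhoe\vu_\eps\cdot\del_t\vv|.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\psi\vv$ by zero and split it by a partition of unity adapted to the Lipschitz boundary of $D$. Shift each boundary piece slightly into $D$, and mollify all pieces in $(t,x)$. As $\vv$ vanishes in a neighbourhood of the compact set $K_\eps$, this yields $\phi_n\in C_c^\infty((0,T)\times D_\eps)$ which tend to $\psi\vv$ in distributions and are bounded in the norms of \eqref{adm}. They therefore converge weakly-$*$ in those spaces. This suffices to pass to the limit in \eqref{mom}, because $\mt_\eps\in L^1L^2$, $p(\rhoe)\in L^1(D_T)$, and $\rhoe\vu_\eps,\rhoe\vc f\in L^2(D_T)$. To get \eqref{basic}, let $\psi\to1$ pointwise with $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$, and use Lemma~\ref{lem:energy}.
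\end{proof}

\subsection{The pressure near the holes}
Let $R_\eps=\sqrt{a_\eps}$ if $d=2$ and $R_\eps=2a_\eps$ if $d=3$, so that $R_\eps/\eps\to0$. Define
\[
\gamma_\eps(r)=\begin{cases}0,&r\le a_\eps,\\ \log(r/a_\eps)/\log(R_\eps/a_\eps),&a_\eps<r<R_\eps,\\ 1,&r\ge R_\eps,\end{cases}
\qquad g_\eps(x)=\gamma_\eps\big(\min_i|x-x_i|\big).
\]
The integral of $|\nabla g_\eps|^2$ over one ball $B_\eps(x_i)$ equals $4\pi\eps^\alpha$ if $d=2$ and $4\pi\eps^\alpha/(\log2)^2$ if $d=3$. Hence
\begin{equation}\label{g1}
\|\nabla g_\eps\|_{L^2}\lesssim\delta_\eps:=\eps^{(\alpha-d)/2}\to0,\qquad|\{g_\eps\ne1\}|\lesssim(R_\eps/\eps)^d\to0.
\end{equation}
Since $R_\eps\log(R_\eps/a_\eps)\to0$, we have $|\nabla g_\eps|\ge1$ wherever $0<g_\eps<1$. Thus
\begin{equation}\label{g2}
\one_{\{g_\eps=1\}}\le g_\eps\le\one_{\{g_\eps>0\}}\le\one_{\{g_\eps=1\}}+|\nabla g_\eps|\qquad\text{a.e.}
\end{equation}
We introduce the density and the total pressure away from the holes,
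\[
\hre=\one_{\{g_\eps=1\}}\rhoe,\qquad M_\eps=\iint p(\hre)=\iint\one_{\{g_\eps=1\}}p(\rhoe)<\infty.
\]

\begin{lemma}\label{lem:holes}
We have
\[
\iint p(\rhoe)|\nabla g_\eps|\lesssim\delta_\eps(1+M_\eps),\qquad\iint\one_{\{g_\eps>0\}}p(\rhoe)\lesssim1+M_\eps.
\]
\end{lemma}

\begin{proof}
The shells $A_i=\{a_\eps<|x-x_i|<\eps\}$ have disjoint closures contained in $D$. Let $c_\eps$ be the mean of $|\nabla g_\eps|$ over $A_i$. It does not depend on $i$, and $c_\eps\le|A_i|^{-1/2}\|\nabla g_\eps\|_{L^2(A_i)}\lesssim\delta_\eps$. Set
\[
\vc w(x)=\frac{x-x_i}{|x-x_i|^d}\int_{a_\eps}^{|x-x_i|}\big(\gamma_\eps'(r)-c_\eps\big)r^{d-1}\dd r\quad\text{for }x\in A_i,\qquad\vc w=0\quad\text{elsewhere}.
\]
By the choice of $c_\eps$, the integral vanishes on both boundary spheres of $A_i$. So $\vc w$ is Lipschitz with compact support in $D$, and
\[
\div\vc w=|\nabla g_\eps|-c_\eps\one_{\bigcup_iA_i},\qquad\curl\vc w=0.
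\]
Subtracting the mean on each shell does not increase the $L^2$ norm, so \eqref{visc} gives
\[
\|\nabla\vc w\|_{L^2}=\|\div\vc w\|_{L^2}\le\|\nabla g_\eps\|_{L^2}\lesssim\delta_\eps.
\]
Now apply \eqref{basic} to the time-independent field $\vc w$. Since $p\ge0$ and $g_\eps>0$ on the shells, we obtain with \eqref{g2}
\[
\iint p(\rhoe)|\nabla g_\eps|\lesssim\delta_\eps+\delta_\eps\iint\one_{\{g_\eps>0\}}p(\rhoe)\le\delta_\eps\Big(1+M_\eps+\iint p(\rhoe)|\nabla g_\eps|\Big).
\]
The last integral is finite and can be absorbed for small $\eps$. This is the first claim, and the second follows from it by \eqref{g2}.
\end{proof}

We shall need no estimate of the pressure inside the balls $B_{a_\eps}(x_i)$. For this reason the shape of $K_\eps$ plays no role.

\subsection{Improved pressure estimate}

\begin{lemma}\label{lem:press}
The sequence $p(\hre)$ is bounded in $L^1(D_T)$ and equi-integrable. Moreover,
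\begin{equation}\label{small}
p(\rhoe)\nabla g_\eps\to0\quad\text{and}\quad g_\eps p(\rhoe)-p(\hre)\to0\qquad\text{in }L^1(D_T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(s)=-\log(1-s/\ovr)$ and $b(s)=\eta(\lambda s)$ with $0<\lambda<1$. All constants below are independent of $\lambda$. The function $b$ is smooth and convex on $[0,\ovr]$, with $b(0)=0$, $0\le b\le\eta$, and $0\le sb'(s)-b(s)\le\ovr/(\ovr-s)$. By Lemma~\ref{lem:energy}, \eqref{compare}, and Lemma~\ref{lem:holes},
\begin{equation}\label{bbounds}
\|b(\rhoe)\|_{L^\infty L^6}\lesssim1,\qquad\big\|g_\eps\big(\rhoe b'(\rhoe)-b(\rhoe)\big)\big\|_{L^\beta(D_T)}^\beta\lesssim1+M_\eps.
\end{equation}
Put $F=g_\eps b(\rhoe)$ and $\vv=\B F$, where $\B$ is the Bogovski\u{\i} operator of the fixed domain $D$ (Proposition~\ref{prop:Bog}). Then $\vv$ is bounded in $L^\infty W_0^{1,6}$, and therefore, by \eqref{g1},
\begin{equation}\label{vbounds}
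\|\langle F\rangle\|_{L^\infty(0,T)}+\|\vv\|_{L^\infty(D_T)}+\|g_\eps\vv\|_{L^\infty W^{1,2}}\lesssim1.
\end{equation}

\smallskip
\noindent\textbf{Step 1: The time derivative of $\vv$.}
Multiplying \eqref{ren} by $g_\eps$ gives
\[
\del_tF=-\div(F\vu_\eps)+h_1+h_2,\quad h_1=b(\rhoe)\vu_\eps\cdot\nabla g_\eps,\quad h_2=g_\eps\big(b(\rhoe)-\rhoe b'(\rhoe)\big)\div\vu_\eps.
\]
This holds on $(0,T)\times\R^d$, and for fixed $\eps$ and $\lambda$ the functions $F\vu_\eps$, $h_1$, $h_2$ are square integrable and vanish outside $D$. So it is an identity in $L^2(0,T;[W^{1,2}(D)]')$, and
\[
\del_t\vv=-\B\div(F\vu_\eps)+\B h_1+\B h_2\in L^2(D_T).
\]
As $\div\vv=F-\langle F\rangle$ is bounded, $\vv$ is admissible. H\"older's inequality and \eqref{bbounds} give
\[
\|F\vu_\eps\|_{L^2L^2}+\|h_1\|_{L^2L^{6/5}}\lesssim1,\qquad\|h_2\|_{L^qL^q}\lesssim1+M_\eps,\quad\text{where }\frac1q=\frac12+\frac1\beta.
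\]
Since $W^{1,6/5}\subset L^2$, the first two terms of $\del_t\vv$ are uniformly bounded in $L^2L^2$. For the third we use the assumption on $\beta$.
\begin{itemize}[leftmargin=*]
\item If $d=2$, then $q>1$ and $\B h_2\in L^qW^{1,q}\subset L^1L^2$, while $\rhoe\vu_\eps$ is bounded in $L^\infty L^2$.
\item If $d=3$, then $q\ge\frac{10}9$ and $\B h_2\in L^qW^{1,q}\subset L^{10/9}L^{30/17}$, while $\rhoe\vu_\eps$ is bounded in $L^\infty L^2\cap L^2L^6\subset L^{10}L^{30/13}$.
\end{itemize}
In both cases the exponents are dual to each other, so $\iint|\rhoe\vu_\eps\cdot\del_t\vv|\lesssim1+M_\eps$.

\smallskip
\noindent\textbf{Step 2: Absorption.}
We apply \eqref{basic} to $g_\eps\vv$, whose divergence is $g_\eps^2b(\rhoe)-g_\eps\langle F\rangle+\nabla g_\eps\cdot\vv$. By \eqref{vbounds}, Step~1, and Lemma~\ref{lem:holes},
\[
\iint g_\eps^2\,p(\rhoe)b(\rhoe)\lesssim1+M_\eps+\iint\big(g_\eps+|\nabla g_\eps|\big)p(\rhoe)\lesssim1+M_\eps.
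\]
Restrict the left integral to $\{g_\eps=1\}$ and let $\lambda\uparrow1$. Monotone convergence yields
\begin{equation}\label{plog}
\iint p(\hre)\eta(\hre)\le C_0(1+M_\eps)
\end{equation}
with $C_0>0$ independent of $\eps$. Since $\eta(s)\to\infty$ as $s\to\ovr$, there is $C_1$ with $2C_0p\le p\eta+C_1$ on $[0,\ovr)$. Hence $2C_0M_\eps\le C_0(1+M_\eps)+C_1|D_T|$, that is, $M_\eps\lesssim1$.

Now \eqref{plog} shows that the integral of $p(\hre)$ over a measurable set $A\subset D_T$ is at most $p(s)|A|+C/\eta(s)$ for every $s\in(0,\ovr)$. This gives equi-integrability. Finally, \eqref{small} follows from Lemma~\ref{lem:holes} and \eqref{g2}.
\end{proof}

\section{Convergence}\label{sec:conv}

For $\phi\in C_c^\infty([0,T)\times D;\R^d)$, the field $g_\eps\phi$ has compact support in $[0,T)\times D_\eps$. Mollifying the Lipschitz function $g_\eps$, we see that it may be used in \eqref{mom}. We get
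\begin{equation}\label{ext}
\iint g_\eps\big[\rhoe\vu_\eps\cdot\del_t\phi+\mt_\eps:\nabla\phi+p(\rhoe)\div\phi+\rhoe\vc f\cdot\phi\big]+\iint\vc r_\eps\cdot\phi=-\int_Dg_\eps\vc m_{\eps,0}\cdot\phi(0)\dd x,
\end{equation}
where, by Lemma~\ref{lem:energy}, \eqref{g1}, and \eqref{small},
\begin{equation}\label{rem}
\vc r_\eps:=\mt_\eps\nabla g_\eps+p(\rhoe)\nabla g_\eps\to0\qquad\text{in }L^1(D_T).
\end{equation}
The holes have thus been replaced by a force which vanishes in $L^1$. By Lemma~\ref{lem:test}, \eqref{ext} also holds for admissible $\phi$ vanishing near $t=0$ and $t=T$.

\subsection{Limiting functions}

\begin{lemma}\label{lem:limits}
Along a subsequence, $\rhoe\weak^*\rho$ in $L^\infty(D_T)$, $\vu_\eps\weak\vu$ in $L^2W_0^{1,2}$, $\rhoe\vu_\eps\weak\rho\vu$ in $L^2(D_T)$, and $p(\hre)\weak\overline p$ in $L^1(D_T)$. Moreover,
\begin{gather}
\rhoe\to\rho\ \text{ in }C_w([0,T];L^q(D))\ \ (1\le q<\infty),\qquad g_\eps\rhoe\vu_\eps\to\rho\vu\ \text{ in }C_w([0,T];L^2(D)),\label{Cw}\\
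\sqrt{\rhoe}\,(\vu_\eps-\vu)\to0\quad\text{in }L^2(D_T).\label{strongu}
\end{gather}
In particular, $0\le\rho\le\ovr$, $\rho(0)=\rho_0$, and $(\rho\vu)(0)=\vc m_0$.
\end{lemma}

\begin{proof}
The weak limits $\rho$, $\vu$, $\overline p$ exist by Section~\ref{sec:bounds} and the Dunford--Pettis theorem. For $\chi\in C_c^\infty(D)$, the functions $t\mapsto\int_D\chi\rhoe\dd x$ and $t\mapsto\int_D\chi g_\eps\rhoe\vu_\eps\dd x$ have equi-integrable derivatives. For the first this follows from the continuity equation. For the second it follows from \eqref{ext}, \eqref{rem}, Lemma~\ref{lem:press}, and the bound for $\mt_\eps$ in $L^2L^1$. The Arzel\`a--Ascoli theorem gives \eqref{Cw}, for the moment with some $\vc m$ in place of $\rho\vu$.

The embedding $L^2(D)\subset W^{-1,2}(D)$ is compact, so both sequences in \eqref{Cw} converge strongly in $L^2W^{-1,2}$, and we may pass to the limit in their products with $\vu_\eps$. The first product gives $\rhoe\vu_\eps\weak\rho\vu$, and hence $\vc m=\rho\vu$ by \eqref{g1}. The second gives $\iint g_\eps\rhoe|\vu_\eps|^2\to\iint\rho|\vu|^2$. The factor $g_\eps$ can be dropped here, with an error of at most $\ovr\|1-g_\eps\|_{L^2}\|\vu_\eps\|_{L^2L^4}^2\to0$. Expanding the square in $\iint\rhoe|\vu_\eps-\vu|^2$ now yields \eqref{strongu}.
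\end{proof}

\subsection{Limit in the continuity equation}
By Lemma~\ref{lem:limits}, $(\rho,\vu)$ solves the continuity equation in $\mathcal D'((0,T)\times\R^d)$. Continue it by $(\rho(0),0)$ for $t<0$ and by $(\rho(T),0)$ for $t>T$. As $\rho$ is weakly continuous, the equation then holds on $\R\times\R^d$. By Proposition~\ref{prop:DL}, so does \eqref{ren} for every $b\in C^1([0,\ovr])$. Take $b(s)=s\log(s+\kappa)$, integrate over $\R^d$ and against a time cut-off equal to one on $[0,T]$, and let $\kappa\downarrow0$. The result is
\[
\iint\rho\div\vu=\int_D\rho_0\log\rho_0\dd x-\int_D\rho(T)\log\rho(T)\dd x.
\]
The same argument gives this identity for $(\rhoe,\vu_\eps)$. The initial terms converge by \eqref{data1}. At time $T$ we use $\rhoe(T)\weak\rho(T)$ and the convexity of $s\log s$. Thus $\limsup\iint\rhoe\div\vu_\eps\le\iint\rho\div\vu$, or equivalently
\begin{equation}\label{sign}
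\limsup_{\eps\to0}\iint(\rhoe-\rho)\div\vu_\eps\le0.
\end{equation}

\subsection{Limit in the momentum equation}\label{sec:limmom}
By \eqref{strongu}, $\rhoe\vu_\eps\otimes\vu_\eps-\rhoe\vu\otimes\vu\to0$ in $L^1(D_T)$. Hence $\rhoe\vu_\eps\otimes\vu_\eps$ converges weakly in $L^1(D_T)$ to $\rho\vu\otimes\vu$, with or without the factor $g_\eps$. By \eqref{small}, $g_\eps p(\rhoe)\weak\overline p$ in $L^1(D_T)$. The other terms of \eqref{ext} converge by Lemma~\ref{lem:limits}, \eqref{g1}, \eqref{rem}, and \eqref{data2}. So $(\rho,\vu)$ satisfies \eqref{mom} in $D$ with $\overline p$ in place of $p(\rho)$.

\section{Strong convergence of the density}\label{sec:strong}

To show that $\overline p=p(\rho)$, we combine \eqref{sign} with the following form of the effective viscous flux identity.

\begin{lemma}\label{lem:flux}
We have $\displaystyle\iint\big(p(\hre)-\nu\div\vu_\eps\big)(\rhoe-\rho)\to0$.
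\end{lemma}

The test function is built from the difference $\rhoe-\rho$. In this way all unwanted terms tend to zero, and the limit momentum equation does not have to be tested.

\subsection{The test function}
With the notation of Proposition~\ref{prop:CZ}, let
\[
\sigma_\eps=\rhoe-\rho,\qquad\vv_\eps=\nabla\Delta^{-1}\sigma_\eps,\qquad\text{so that}\quad\div\vv_\eps=\sigma_\eps,\quad\curl\vv_\eps=0.
\]
The operator $\nabla\Delta^{-1}$ is bounded from $L^6(D)$ to $W^{1,6}(D)$, hence compact into $C(\overline D)$. By \eqref{Cw},
\begin{equation}\label{vunif}
\|\vv_\eps\|_{L^\infty W^{1,6}}\lesssim1,\qquad\vv_\eps\to0\quad\text{uniformly on }D_T.
\end{equation}

\begin{lemma}\label{lem:inertia}
We have $\del_t\vv_\eps\in L^2(D_T)$, and $\rhoe\vu_\eps\cdot(\del_t+\vu_\eps\cdot\nabla)\vv_\eps\to0$ in $L^1(D_T)$.
\end{lemma}

\begin{proof}
The two continuity equations give $\del_t\sigma_\eps=-\div\big(\rhoe(\vu_\eps-\vu)+\sigma_\eps\vu\big)$ on $(0,T)\times\R^d$. Hence $\del_t\vv_\eps\in L^2(D_T)$ and, summing over $j$,
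\begin{equation}\label{material}
(\del_t+\vu\cdot\nabla)v_{\eps,i}=-\Rz_{ij}\big[\rhoe(u_{\eps,j}-u_j)\big]+\big(u_j\Rz_{ij}[\sigma_\eps]-\Rz_{ij}[u_j\sigma_\eps]\big).
\end{equation}
The first term on the right tends to zero in $L^2(D_T)$ by \eqref{strongu}. For the second, we claim that for every fixed $U\in L^2L^3$,
\[
\mathcal C_\eps(U):=U\Rz_{ij}[\sigma_\eps]-\Rz_{ij}[U\sigma_\eps]\to0\quad\text{in }L^2(D_T).
\]
Since $\|\mathcal C_\eps(U)\|_{L^2L^2}\lesssim\|U\|_{L^2L^3}\|\sigma_\eps\|_{L^\infty L^6}\lesssim\|U\|_{L^2L^3}$, it is enough to consider $U\in C_c^\infty(D_T)$. Then
\[
\mathcal C_\eps(U)(t,x)=\int_D\big(U(t,x)-U(t,y)\big)\,\del_i\del_jE(x-y)\,\sigma_\eps(t,y)\dd y.
\]
The kernel is $O(|x-y|^{1-d})$, hence integrable, and $\sigma_\eps(t)\weak^*0$ in $L^\infty(D)$ for every $t$. So $\mathcal C_\eps(U)\to0$ pointwise and boundedly, which proves the claim.

Thus \eqref{material} tends to zero in $L^2(D_T)$, and its product with $\rhoe\vu_\eps$ tends to zero in $L^1(D_T)$. Replacing $\vu\cdot\nabla$ by $\vu_\eps\cdot\nabla$ changes this product in $L^1(D_T)$ by at most
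\[
\|\vu_\eps\|_{L^2L^3}\,\|\rhoe(\vu_\eps-\vu)\|_{L^2L^2}\,\|\nabla\vv_\eps\|_{L^\infty L^6}\to0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flux}}
Let $\zeta\in C_c^\infty(D_T)$. The field $\phi=\zeta\vv_\eps$ is admissible, and we insert it into \eqref{ext}. In the viscous term we may drop $g_\eps$, with an error of at most
\[
\|1-g_\eps\|_{L^3}\|\ms(\nabla\vu_\eps)\|_{L^2L^2}\|\nabla\phi\|_{L^2L^6}\to0,
\]
and then apply \eqref{visc}. Now expand all derivatives of $\zeta\vv_\eps$. Each term in which $\vv_\eps$ is not differentiated is the integral of $\vv_\eps$ against a bounded sequence in $L^1(D_T)$, and tends to zero by \eqref{vunif}. As $\curl\vv_\eps=0$, what remains is
\[
\iint\zeta g_\eps\,\rhoe\vu_\eps\cdot(\del_t+\vu_\eps\cdot\nabla)\vv_\eps+\iint\zeta\big(g_\eps p(\rhoe)-\nu\div\vu_\eps\big)\sigma_\eps\to0.
\]
The first integral tends to zero by Lemma~\ref{lem:inertia}. In the second, \eqref{small} lets us replace $g_\eps p(\rhoe)$ by $p(\hre)$. So $(p(\hre)-\nu\div\vu_\eps)\sigma_\eps\to0$ in $\mathcal D'(D_T)$. This sequence is equi-integrable by Lemmas~\ref{lem:energy} and~\ref{lem:press}, since $|\sigma_\eps|\le\ovr$. It therefore tends to zero weakly in $L^1(D_T)$, and we may take $\zeta=1$.\qed

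\subsection{Proof of Theorem~\ref{thm}}
By \eqref{g1}, also $\hre\weak^*\rho$ in $L^\infty(D_T)$. The function $(\ovr-s)^{-\beta}$ is convex, so weak lower semicontinuity, \eqref{compare}, and Lemma~\ref{lem:press} give $p(\rho)\in L^1(D_T)$. In particular, $\rho<\ovr$ a.e.\ and $\iint p(\rho)(\hre-\rho)\to0$. Moreover, $p(\hre)\hre=p(\hre)\rhoe$ because $p(0)=0$. Lemma~\ref{lem:flux} and \eqref{sign} now yield
\[
\limsup_{\eps\to0}\iint\big(p(\hre)-p(\rho)\big)(\hre-\rho)=\nu\limsup_{\eps\to0}\iint(\rhoe-\rho)\div\vu_\eps\le0.
\]
The integrand on the left is nonnegative, so it tends to zero a.e.\ along a subsequence. As $p$ is strictly increasing, $\hre\to\rho$ a.e. By \eqref{g1}, $\rhoe\to\rho$ a.e.\ along a further subsequence. Vitali's theorem gives $p(\hre)\to p(\rho)$ in $L^1(D_T)$. Thus $\overline p=p(\rho)$, and \eqref{mom} holds in $D$.

We already know \eqref{ren} for $b\in C^1([0,\ovr])$. For a general $b$ as in Definition~\ref{def}, apply this to $s\mapsto b(\lambda s)$ and let $\lambda\uparrow1$. Dominated convergence applies because $|b(\lambda\rho)|^2+|b'(\lambda\rho)|^2\le C(1+p(\rho))$, by the monotonicity of $p$.

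Finally, integrate \eqref{EI} for $(\rhoe,\vu_\eps)$ against a nonnegative $\psi\in C_c^\infty(0,T)$. Since $P(0)=0$, all integrals may be taken over $D$. The kinetic energy converges by Section~\ref{sec:limmom}, and the force term by Lemma~\ref{lem:limits}. The potential energy is lower semicontinuous by Fatou's lemma, and the dissipation by convexity. The upper limit of the initial energies is
\[
\int_D\frac{|\vc m_0|^2}{2\rho_0}\dd x+\limsup_{\eps\to0}\int_DP(\rho_{\eps,0})\dd x.
\]
As $\psi$ is arbitrary, we obtain \eqref{EI} for $(\rho,\vu)$ in both forms asserted in the theorem, and with it $\rho|\vu|^2\in L^\infty L^1$. The remaining requirements of Definition~\ref{def} are contained in Lemma~\ref{lem:limits}.\qed

\appendix
\section{Classical tools}\label{sec:app}

The first result is Bogovski\u{\i}'s theorem in the form of \cite[Theorem~10.11]{FN09}, composed with $F\mapsto F-\langle F\rangle$; see also \cite[Theorem~1.1]{LS18}.

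\begin{prop}\label{prop:Bog}
Let $D$ be a bounded Lipschitz domain. There is a linear operator $\B$, bounded from $L^q(D)$ to $W_0^{1,q}(D;\R^d)$ for every $1<q<\infty$, such that $\div\B F=F-\langle F\rangle$. It extends from $L^2(D)$ to a bounded operator from $[W^{1,2}(D)]'$ to $L^2(D;\R^d)$. In particular, $\|\B\div\vc h\|_{L^2}\lesssim\|\vc h\|_{L^2}$, where $\div\vc h$ denotes the functional $\chi\mapsto-\int_D\vc h\cdot\nabla\chi\dd x$ on $W^{1,2}(D)$.
\end{prop}

The second is the renormalization lemma of DiPerna and Lions \cite{DL89}; see also \cite[Lemma~6.9]{NS04}.

\begin{prop}\label{prop:DL}
Let $I$ be an open interval, and let $0\le\rho\le\ovr$ and $\vu\in L^2(I;W^{1,2}(\R^d))$ satisfy $\del_t\rho+\div(\rho\vu)=0$ in $\mathcal D'(I\times\R^d)$. Then \eqref{ren} holds in $\mathcal D'(I\times\R^d)$ for every $b\in C^1([0,\ovr])$.
\end{prop}

The third is the Calder\'on--Zygmund inequality \cite[Chapters~II and~III]{Ste70}.

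\begin{prop}\label{prop:CZ}
Let $E$ be the fundamental solution of $\Delta$ in $\R^d$, and $\Delta^{-1}\sigma=E*\sigma$ for compactly supported $\sigma$. The operators
\[
\Rz_{ij}[\sigma]:=\del_i\del_j\Delta^{-1}\sigma=\mathrm{p.v.}\,(\del_i\del_jE)*\sigma+\tfrac1d\delta_{ij}\sigma
\]
are bounded on $L^q(\R^d)$ for every $1<q<\infty$.
\end{prop}

\begin{thebibliography}{FLM16}

\bibitem[All90a]{All90a}
G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes. I}, Arch. Rational Mech. Anal. \textbf{113} (1990), 209--259.

\bibitem[All90b]{All90b}
G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes. II}, Arch. Rational Mech. Anal. \textbf{113} (1990), 261--298.

\bibitem[Bra24]{Bra24}
M.~Bravin, \emph{Ad hoc test functions for homogenization of compressible viscous fluid with application to the obstacle problem in dimension two}, J. Evol. Equ. \textbf{24} (2024), Paper No.~84.

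\bibitem[CO26]{CO26}
N.~Chaudhuri and F.~Oschmann, \emph{Homogenization of compressible Navier--Stokes equations under a hard sphere pressure law}, arXiv:2606.03716 (2026).

\bibitem[DFL17]{DFL17}
L.~Diening, E.~Feireisl, and Y.~Lu, \emph{The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier--Stokes system}, ESAIM Control Optim. Calc. Var. \textbf{23} (2017), 851--868.

\bibitem[DL89]{DL89}
R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem[FL15]{FL15}
E.~Feireisl and Y.~Lu, \emph{Homogenization of stationary Navier--Stokes equations in domains with tiny holes}, J. Math. Fluid Mech. \textbf{17} (2015), 381--392.

\bibitem[FLM16]{FLM16}
E.~Feireisl, Y.~Lu, and J.~M\'alek, \emph{On PDE analysis of flows of quasi-incompressible fluids}, ZAMM Z. Angew. Math. Mech. \textbf{96} (2016), 491--508.

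\bibitem[FN09]{FN09}
E.~Feireisl and A.~Novotn\'y, \emph{Singular limits in thermodynamics of viscous fluids}, Birkh\"auser, Basel, 2009.

\bibitem[FZ10]{FZ10}
E.~Feireisl and P.~Zhang, \emph{Quasi-neutral limit for a model of viscous plasma}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 271--295.

\bibitem[Lio98]{Lio98}
P.-L. Lions, \emph{Mathematical topics in fluid mechanics. Vol.~2: Compressible models}, Oxford University Press, 1998.

\bibitem[LS18]{LS18}
Y.~Lu and S.~Schwarzacher, \emph{Homogenization of the compressible Navier--Stokes equations in domains with very tiny holes}, J. Differential Equations \textbf{265} (2018), 1371--1406.

\bibitem[NO23]{NO23}
\v{S}.~Ne\v{c}asov\'a and F.~Oschmann, \emph{Homogenization of the two-dimensional evolutionary compressible Navier--Stokes equations}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~184.

\bibitem[NP22]{NP22}
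\v{S}.~Ne\v{c}asov\'a and J.~Pan, \emph{Homogenization problems for the compressible Navier--Stokes system in 2D perforated domains}, Math. Methods Appl. Sci. \textbf{45} (2022), 7859--7873.

\bibitem[NS04]{NS04}
A.~Novotn\'y and I.~Stra\v{s}kraba, \emph{Introduction to the mathematical theory of compressible flow}, Oxford University Press, 2004.

\bibitem[OP23]{OP23}
F.~Oschmann and M.~Pokorn\'y, \emph{Homogenization of the unsteady compressible Navier--Stokes equations for adiabatic exponent $\gamma>3$}, J. Differential Equations \textbf{377} (2023), 271--296.

\bibitem[Ste70]{Ste70}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Uch78]{Uch78}
A.~Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. (2) \textbf{30} (1978), 163--171.

\end{thebibliography}

\end{document}
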